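# The index of families of self-adjoint elliptic boundary problems of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Boundary problems on the half-line
3. Differential boundary problems of arbitrary order
4. The topological index
5. Symbols of families of compact operators
6. The index theorem
7. Comparing two boundary conditions
8. Operators with a mass term
9. Two examples

References

## 1. Introduction

**The index problem.** An elliptic differential operator $P$ on a compact manifold $X$ with boundary $Y$, together with a self-adjoint Shapiro–Lopatinskii boundary condition $Bu=0$, defines a self-adjoint operator $A$ with compact resolvent. When these data depend on a point $w$ of a compact space $W$, the operators $A_w$ have an analytical index in $K^1(W)$. If $W$ is a circle, this index is the spectral flow.

The problem is to compute this index from the principal symbols of $P$ and $B$. For closed manifolds it was solved by Atiyah, Patodi and Singer [APS]. The corresponding problem for the ordinary index of boundary problems was solved by Atiyah and Bott [AB]; see Melo, Schick and Schrohe [MSS] for families.

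**Earlier results.** The known topological formulas for self-adjoint boundary problems concern operators of order one. Prokhorova [P1] proved such a formula on surfaces. Gorokhovsky and Lesch [GL] and Yu [Y] treated certain families of Dirac operators. Ivanov [I1] proved an index theorem in all dimensions for operators of order one with boundary conditions given by bundle maps.

In [I2] Ivanov used boundary triplets to express the index as the index of a family of relations $\mathcal B_w-M_w$. Here $\mathcal B_w$ is the boundary condition, and $M_w$ is a Dirichlet-to-Neumann operator built from an invertible reference problem. Prokhorova [P2] proved an abstract formula which needs no reference problem, but assumes that the kernels of the minimal operators have locally constant dimension. Both formulas replace one analytical index by another, which involves the solutions of an equation on the whole of $X$.

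The main application in [I2] is Theorem 7.3, a formula in terms of symbols on $Y$ for Dirac-like problems. In that theorem $P$ is odd and of order one, its tangential symbol is skew-adjoint, and the boundary condition commutes with this symbol.

**The index theorem.** We solve the index problem for elliptic systems of every order $m$, in every dimension, with arbitrary *normal* differential boundary conditions. Normality is the classical requirement that in each boundary operator the coefficient of the highest normal derivative is a surjective bundle map. For $m=1$ these are the boundary conditions of [I1].

In Section 4 we construct from the principal symbols, by linear algebra, a class $\sigma(P,B)\in K^1(T^*X^\circ)$, where $X^\circ=X\smallsetminus Y$. Our main result, Theorem 6.2, is the equality
$$\text{a-ind}\,(P,B)=\text{t-ind}\ \sigma(P,B),$$
where t-ind is the Atiyah–Singer map. It holds in $K^1(W)$, torsion included. It assumes nothing about reference problems or about kernels. To our knowledge no general formula of this kind was available for $m\geqslant2$.

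**Formulas on the boundary.** Theorem 7.3 below computes the difference of the indices of two boundary conditions from principal symbols on $Y$ alone. It is a topological version, for every order, of the Agranovich–Dynin formula of [I2], Section 8.

Theorem 8.1 computes the index itself on $Y$ whenever the symbol of $P$ can be made invertible by adding a bundle endomorphism. This applies to all odd operators and to all operators with positive symbol. Theorem 8.2 specializes it to a Toeplitz formula. That formula extends Ivanov's theorem about Dirac-like problems by removing three assumptions: the order one, the skew-adjointness, and the commutation.

**The methods.** We replace $A$ by $h^mA$ and let $h\to0$. The Cayley transforms of these operators keep their class in $K^1(W)$ and converge, in a suitable sense, to a unitary element of an algebra of symbols.

This strategy is that of Connes' tangent groupoid [C]. Its version for manifolds with boundary, including the algebra of symbols, is due to Aastrup, Nest and Schrohe [ANS], who used it for the numerical index. In Section 5 we construct what we need for families by Simonenko's method of localization. The estimates of Section 3 are of Agranovich–Vishik type [AV]. The class $\sigma(P,B)$ combines the self-adjoint linearization of matrix polynomials [GLR] with deformations modeled on [AB] and [I1].

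On a half-space, the membership of resolvents in Wiener–Hopf algebras and the comparison of boundary conditions by von Neumann unitaries were studied by Kellendonk and Stoiber [KS]; see also Bal [B]. Lemmas 4.1 and 7.2 are close to their results.

**The limits of the results.** We assume that $W$ is compact and that $P$ is differential, while [I2] admits non-compact parameter spaces and [I1] admits some pseudo-differential operators of order one. We use the index theorem for closed manifolds. The normality assumption cannot be dropped: Section 9 gives two families of self-adjoint Shapiro–Lopatinskii differential boundary problems with equal principal symbols and different indices.

## 2. Boundary problems on the half-line

**Lagrangian subspaces.** Scalar products are linear in the first argument. Let $V$ be a finite-dimensional Hermitian space and $\Sigma$ an invertible self-adjoint operator in $V$. A subspace is *lagrangian* if it is its own orthogonal complement with respect to the form $\langle\Sigma x,y\rangle$.

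A *splitting* is a decomposition $V=V_+\dotplus V_-$ into a positive and a negative subspace, orthogonal for this form. Relative to one splitting, the positive subspaces of the others are the graphs of strict contractions, so the splittings form a convex set. Given a splitting, the lagrangian subspaces $L$ are the graphs of the maps $\varphi_L\colon V_+\to V_-$ which are unitary for the forms $\pm\langle\Sigma x,y\rangle$. Two of them, $L$ and $N$, are complementary if and only if $-1$ is not an eigenvalue of $-\varphi_L\varphi_N^{-1}$.

Call an operator $\rho$ *$\Sigma$-self-adjoint* if $\Sigma\rho$ is self-adjoint. Then $\rho$ is similar to $\rho^*$, so its eigenvalues, with multiplicities, are symmetric about the real axis. Let $\mathcal L_+(\rho)$ and $\mathcal L_-(\rho)$ be its spectral subspaces for the upper and the lower half-planes.

For complementary lagrangian subspaces $L,N$ let $J(L,N)$ be the operator equal to $i$ on $L$ and to $-i$ on $N$. It is $\Sigma$-self-adjoint. Conversely, suppose that $J$ is $\Sigma$-self-adjoint, $J=i$ on $L$, and $\operatorname{Im}(J+i)\subset L$. Then $\operatorname{Ker}(J+i)$ is a lagrangian complement of $L$. Hence the lagrangian complements of $L$ form an affine space. It contains the graph of $-\varphi_L$ and so is non-empty.

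It follows that a lagrangian subbundle over a compact space has lagrangian complements, that any two of them are homotopic through complements, and that a complement given over a closed subset can be extended.

**2.1. Lemma.** *Let $\rho$ be $\Sigma$-self-adjoint and without real eigenvalues. Suppose that $L$ is lagrangian and that $\mathcal C=\mathcal L_-(\rho)$ and $N$ are lagrangian complements of $L$. Then every operator $\rho'$ on the broken line with the vertices $\rho$, $J(L,\mathcal C)$, $J(L,N)$ has no real eigenvalues, and $V=L\dotplus\mathcal L_-(\rho')$.*

***Proof.*** On the first segment $\rho'$ preserves $\mathcal C$, and its eigenvalues on $\mathcal C$ lie in the lower half-plane. Since $2\dim\mathcal C=\dim V$, the symmetry of the spectrum puts the remaining eigenvalues in the upper half-plane. So $\mathcal L_-(\rho')=\mathcal C$. On the second segment $\rho'=i$ on $L$. The same argument shows that there are no real eigenvalues and that $\mathcal L_+(\rho')=L$. ∎

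**The Wiener–Hopf algebra.** Let $D=-i\,d/dt$. For $f\in C_0(\mathbf R)$ let $f(D)_+$ be the compression of $f(D)$ to $L^2(\mathbf R_+)$. Let $\mathcal K$ be the algebra of compact operators in $L^2(\mathbf R_+)$. It is classical that the operators $f(D)_++K$ with $K\in\mathcal K$ form a $C^*$-algebra $\mathcal T$, and that the *symbol* $f(D)_++K\mapsto f$ is a homomorphism onto $C_0(\mathbf R)$ with the kernel $\mathcal K$.

**Ordinary differential operators.** Let $E$ be a finite-dimensional Hermitian space. Let $p(\tau)=\sum_{k=0}^m p_k\tau^k$ be a polynomial with $p_k\in\operatorname{End}E$ and $p_m$ invertible, where $m\geqslant1$. Put $V=E^m$ and
$$\gamma u=\bigl(u(0),Du(0),\dots,D^{m-1}u(0)\bigr)\in V,\qquad u\in H^m(\mathbf R_+,E).$$
For a subspace $L\subset V$ let $p_L$ be the operator $p(D)$ in $L^2(\mathbf R_+,E)$ with the domain $\gamma^{-1}(L)$.

Call $p$ *regular* if $p(\tau)$ is invertible for all real $\tau$. In this case let $\mathcal C(p)=\gamma(\operatorname{Ker}p(D))$, the kernel being taken in $H^m$. This is a spectral subspace of the companion matrix of $p$, and so it depends continuously on $p$.

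**2.2. Lemma.** *Let $p$ be regular. Then $p_L$ is bijective if and only if $V=L\dotplus\mathcal C(p)$. Such pairs $(p,L)$ form an open set, on which $p_L^{-1}\colon L^2\to H^m$ is norm-continuous. Moreover, $p_L^{-1}$ belongs to $\mathcal T\otimes\operatorname{End}E$ and has the symbol $p^{-1}$.*

***Proof.*** The operator $p^{-1}(D)_+\colon L^2\to H^m$ is a right inverse of $p(D)$. So $p_L$ is bijective if and only if its domain is a complement of $\operatorname{Ker}p(D)$. The map $\gamma$ is surjective, and it is injective on this kernel. This gives the first claim.

The difference $p_L^{-1}-p^{-1}(D)_+$ takes values in $\operatorname{Ker}p(D)$ and so has finite rank. This gives the last claim.

Locally we may write $L=\operatorname{Ker}b$ for a surjection $b\colon V\to\mathbf C^d$ depending continuously on $L$. Then $p_L$ is bijective if and only if $(p(D),b\gamma)\colon H^m\to L^2\oplus\mathbf C^d$ is. The latter operator is norm-continuous in $(p,L)$, which gives the remaining claim. ∎

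**The Lagrange identity.** From now on let the coefficients $p_k$ be self-adjoint, and put $p_k=0$ for $k>m$. Integration by parts gives
$$\langle p(D)u,v\rangle-\langle u,p(D)v\rangle=i\,\langle\Sigma\gamma u,\gamma v\rangle,\qquad \Sigma=\Sigma(p)=(p_{j+k+1})_{0\leqslant j,k\leqslant m-1}.\tag{1}$$
The matrix $\Sigma$ is self-adjoint and invertible, and it does not involve $p_0$.

The maximal domain of $p(D)$ is $H^m$ and the minimal one is $\operatorname{Ker}\gamma$. Hence $p_L$ is self-adjoint if and only if $L$ is lagrangian. If $p$ is regular, then $\mathcal C(p)$ is lagrangian. Indeed, it is isotropic by (1), and exactly half of the roots of the real polynomial $\det p$ lie in the upper half-plane.

**Cayley transforms.** Let $S$ be a self-adjoint operator and $q$ a bounded self-adjoint operator such that $S+iq^2$ has a bounded inverse $R$. Put
$$U(S,q)=1-2i\,q\,(S+iq^2)^{-1}q .$$
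Since $R^*-R=2iR^*q^2R=2iRq^2R^*$, this operator is unitary. The usual Cayley transform is $U(S)=U(S,1)=(S-i)(S+i)^{-1}$.

**Linearization.** Define $\rho=\rho(p)\colon V\to V$ by
$$\rho\,(x_0,\dots,x_{m-1})=\Bigl(-x_1,\dots,-x_{m-1},\ p_m^{-1}\textstyle\sum_{k<m}p_kx_k\Bigr).$$
Multiplying the matrices gives $\Sigma\rho=p_0\oplus(-p_{j+k})_{1\leqslant j,k\leqslant m-1}$. So $\rho$ is $\Sigma$-self-adjoint, and the polynomial $\ell(\tau)=\Sigma(\tau+\rho)$ has self-adjoint coefficients and $\Sigma(\ell)=\Sigma$.

We have $\Sigma(0,\dots,0,z)=(p_mz,0,\dots,0)$. Therefore
$$\ell(D)x=(f,0,\dots,0)\iff x_j=D^jx_0\ \text{ for all } j\ \text{ and }\ p(D)x_0=f.\tag{2}$$
In particular, if $p$ is regular, then $\rho$ has no real eigenvalues and $\mathcal C(p)=\mathcal C(\ell)=\mathcal L_-(\rho)$. Let $\pi$ be the projection of $V$ onto its first summand.

**2.3. Lemma.** *Let $L$ be lagrangian and $c>0$. Then $\ell+ic^2\pi$ is regular, $\ell_L+ic^2\pi$ is bijective, and $U(\ell_L,c\pi)=U(c^{-2}p_L)\oplus1$.*

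***Proof.*** The equivalence (2) remains true with $\ell+ic^2\pi$ and $p+ic^2$ in place of $\ell$ and $p$. The polynomial $p+ic^2$ is regular. Taking $f=0$, we see that $\ell+ic^2\pi$ is regular and that $\mathcal C(\ell+ic^2\pi)=\mathcal C(p+ic^2)$. Since $p_L+ic^2$ is bijective, Lemma 2.2 shows that $\ell_L+ic^2\pi$ is bijective. Finally, (2) gives
$$c\pi\,(\ell_L+ic^2\pi)^{-1}c\pi=c^2(p_L+ic^2)^{-1}\oplus0=(c^{-2}p_L+i)^{-1}\oplus0 .\qquad∎$$

The next lemma belongs to von Neumann's theory of extensions; compare [I2], Section 2. Let $Z_\pm=\operatorname{Ker}(p(D)\mp i)\subset H^m$.

**2.4. Lemma.** *The subspaces $V_\pm=\gamma Z_\pm$ form a splitting. If $L,L'$ are lagrangian, then $U(p_L)\,U(p_{L'})^{-1}$ is the identity on $Z_-^\perp$, and $\gamma$ conjugates its restriction to $Z_-$ to $\varphi_L\varphi_{L'}^{-1}$.*

***Proof.*** By von Neumann's decomposition $H^m=\operatorname{Ker}\gamma\dotplus Z_+\dotplus Z_-$. By (1), the subspaces $V_\pm$ are orthogonal for our form, and $\langle\Sigma\gamma u,\gamma u\rangle=\pm2\|u\|^2$ on $Z_\pm$. This proves the first claim.

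The two Cayley transforms agree on $(p(D)+i)\operatorname{Ker}\gamma=Z_+^\perp$ and map this space onto $Z_-^\perp$. So they map $Z_+$ onto $Z_-$. For $v\in Z_+$ the function $v-U(p_L)v=2i(p_L+i)^{-1}v$ lies in the domain of $p_L$. Hence $\gamma\,U(p_L)v=-\varphi_L\gamma v$, and similarly for $L'$. ∎

## 3. Differential boundary problems of arbitrary order

**Families.** Let $W$ be a compact Hausdorff space. From now on $X\to W$ is a bundle of compact $n$-manifolds $X_w$ with non-empty boundaries $Y_w$, in the sense of [AS], and $Y\to W$ is the bundle of boundaries. Cotangent bundles are taken along the fibers. *Smooth* means smooth along the fibers, with all derivatives continuous on the total space.

Let $E$ be a smooth Hermitian bundle over $X$. Its sections are taken with values in half-densities. Fix a metric on the fibers, a collar $Y\times[0,1]\subset X$ with the normal coordinate $t$, and a unitary identification of $E$ over the collar with the pull-back of $E|Y$. Put $\gamma_ku=D^ku|_Y$ and $V=(E|Y)^m$.

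**Boundary problems.** Let $P$ be a family of formally self-adjoint elliptic differential operators of order $m\geqslant1$ in $E$, with smooth coefficients and with the principal symbol $a$. For $\eta\in T^*Y$ let $a_\eta(\tau)=a(\eta+\tau\,dt)$ and $\Sigma_\eta=\Sigma(a_\eta)$. For $\eta\neq0$ the polynomial $a_\eta$ is regular, and we put $\mathcal C_\eta=\mathcal C(a_\eta)$.

A *normal boundary operator* is a system $B=(B_0,\dots,B_{m-1})$ of the form
$$B_j=\sum_{k\leqslant j}B_{jk}\,\gamma_k .$$
Here $B_{jk}$ is a family of differential operators of order $\leqslant j-k$ on $Y$, with smooth coefficients, from $E|Y$ to a bundle $G_j$, and the bundle maps $B_{jj}$ are surjective. Some of the $G_j$ may be zero.

Let $b_{jk}$ be the symbol of order $j-k$ of $B_{jk}$. The triangular matrix $(b_{jk}(\eta))$ is surjective for every $\eta$, *including $\eta=0$*. So its kernels $L_\eta\subset V$ form a vector bundle $L$ over the whole of $T^*Y$.

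We call $(P,B)$ a *family of self-adjoint elliptic boundary problems* if $B$ is normal and the following two conditions hold.

- The Shapiro–Lopatinskii condition: $V=L_\eta\dotplus\mathcal C_\eta$ for $\eta\neq0$.
- For every $w$ the restriction $A_w$ of $P_w$ to $\operatorname{Ker}B_w\subset H^m(X_w,E)$ is self-adjoint in $L^2(X_w,E)$.

For $n\geqslant2$ the first condition implies that $2\operatorname{rank}L=\operatorname{rank}V$. For $n=1$ we require this equality instead. Such a family is fixed until the end of Section 8.

**Charts.** A *chart* consists of fiberwise coordinates on an open subset of the total space $X$ and a unitary frame of $E$ over it. Its *model space* is $\mathbf R^n$ or, for a boundary chart, $\mathbf R^n_+$. Boundary charts are required to be products of charts of $Y$ with $[0,1)$; their coordinates are written as $z=(y,t)$.

For each $x\in X$ fix a chart in which $x$ has the coordinates $0$, and which is a boundary chart exactly when $x\in Y$. A *cut-off at $x$* is a smooth function $0\leqslant\chi\leqslant1$ with compact support in this chart, equal to $1$ in a neighborhood of $x$ in the total space. Let $a_x(D_z)$ and $b_x(D_z)$ be the principal parts of $P$ and $B$ with the coefficients frozen at $x$. They act in the model space. For $x\notin Y$ all terms involving $b_x$ are to be omitted.

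**Norms with a parameter.** Let $0<h\leqslant1$ and let $\|\cdot\|$ be the $L^2$-norm. For sections $u$ over $X_w$ and $v$ over $Y_w$, and for $s\geqslant0$, put
$$\|u\|_{m,h}=\|u\|+h^m\|u\|_{H^m},\qquad |v|_{s,h}=h^{1/2}\bigl(\|v\|+h^s\|v\|_{H^s}\bigr).$$
Put $B_hu=(h^jB_ju)_j$, and for a collection $g=(g_j)_{j<m}$ of sections over $Y_w$ put $|g|_h=\sum_j|g_j|_{m-j-1/2,\,h}$. All constants $C$ below are independent of $w$ and $h$.

In a model space let $\Delta_hu=h^{-n/2}u(\cdot/h)$. This unitary dilation turns the usual Sobolev norms into norms uniformly equivalent to the above ones. We use three standard facts.

(i) The map $u\mapsto(h^k\gamma_ku)_{k<m}$ is uniformly bounded from $\|\cdot\|_{m,h}$ to $|\cdot|_h$ and has a uniformly bounded right inverse. This is the trace theorem after dilation.

(ii) If $Q$ is a differential operator of order $\leqslant d$ on $Y$, then $|h^dQv|_{s,h}\leqslant C|v|_{s+d,h}$.

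(iii) The multiplication by a smooth function $c$ has the norm at most $C\sup|c|+O(h)$ with respect to $|\cdot|_{s,h}$, where $C$ does not depend on $c$. This follows from the Leibniz rule and interpolation.

**3.1. Lemma.** *The operator $B_h$ has a right inverse which is uniformly bounded from $|\cdot|_h$ to $\|\cdot\|_{m,h}$. The resolvents $R_{w,h}=(h^mA_w+i)^{-1}$ are compact and norm-continuous in $(w,h)$. For all $u\in H^m(X_w,E)$*
$$\|u\|_{m,h}\leqslant C\bigl(\|(h^mP+i)u\|+|B_hu|_h\bigr).\tag{3}$$

***Proof.*** Let $c_j$ be a bundle map right inverse to $B_{jj}$. Given $g$, define successively
$$v_j=c_j\Bigl(g_j-\sum_{k<j}h^{j-k}B_{jk}v_k\Bigr).$$
By (ii), $|v|_h\leqslant C|g|_h$. By (i), there is $u$ with $h^k\gamma_ku=v_k$ and $\|u\|_{m,h}\leqslant C|g|_h$. Then $B_hu=g$.

Since $B_w$ is surjective and $A_w$ is self-adjoint, the operator
$$(h^mP_w+i,\ B_w)\colon H^m\to L^2\oplus\textstyle\bigoplus_jH^{m-j-1/2}$$
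is bijective. It is norm-continuous in $(w,h)$ in local trivializations, and so is its inverse. Together with Rellich's lemma this proves the second claim.

Taking $h=1$ and using the compactness of $W$, we get $\|u\|_{H^m}\leqslant C\|(A_w+i)u\|$ for $u\in\operatorname{Ker}B_w$. For such $u$ we also have $\|(h^mA_w+i)u\|^2=\|h^mA_wu\|^2+\|u\|^2$, and (3) follows. The general case reduces to this one by subtracting from $u$ the right inverse applied to $B_hu$. ∎

**The analytical index.** Let $\mathcal K_W$ be the $C^*$-algebra of norm-continuous families of compact operators in the spaces $L^2(X_w,E)$. Morita equivalence identifies $K_1(\mathcal K_W)$ with $K^1(W)$. By Lemma 3.1, $U(A)\in1+\mathcal K_W$. As in [P1] and [I2], the *analytical index* is the class of the Cayley transform,
$$\text{a-ind}\,(P,B)=[U(A)]\in K^1(W).$$

**3.2. Lemma.** *For every $x\in X$ and $\delta>0$ there is a cut-off $\chi$ at $x$ such that*
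$$\|h^mP\chi u-\chi\,a_x(hD_z)u\|+|B_h\chi u-\chi\,b_x(hD_z)u|_h\leqslant\delta\,\|u\|_{m,h}$$
*for all $w$, all sufficiently small $h$, and all $u\in H^m$ in the model space.*

***Proof.*** For a fixed $\chi$, the commutators with $\chi$ and the lower order terms contribute $O(h)\|u\|_{m,h}$. The remaining terms are of the top order, with coefficients $\chi\cdot(c-c(x))$, where $c$ is a principal coefficient of $P$ or $B$. These coefficients are uniformly small if the support of $\chi$ is small. Now apply (i)–(iii). ∎

**3.3. Lemma.** *The subspace $L_\eta$ is lagrangian with respect to $\Sigma_\eta$ for every $\eta\in T^*Y$.*

***Proof.*** It suffices to show that $L_\eta$ is isotropic. Let $x\in Y$, let $u\in H^m(\mathbf R^n_+)$ satisfy $b_x(D_z)u=0$, and put $u_h=\Delta_hu$. The norms $\|u_h\|_{m,h}$ are bounded.

Given $\delta$, take $\chi$ from Lemma 3.2. By Lemma 3.1, for small $h$ there is $u'_h$ in the domain of $A$ on the fiber through $x$ with $\|u_h'-\chi u_h\|_{m,h}\leqslant C\delta$. The real number $\langle h^mPu'_h,u'_h\rangle$ then differs from $\langle\chi a_x(hD_z)u_h,\chi u_h\rangle$ by $O(\delta)$. The latter number tends to $\langle a_x(D_z)u,u\rangle$ as $h\to0$. Since $\delta$ is arbitrary, this limit is real.

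Every continuous compactly supported section $v$ of $L$ over $T_x^*Y$ is the Fourier transform of the Cauchy data of such a function $u$. By (1) and Plancherel's theorem, $\int\langle\Sigma_\eta v(\eta),v(\eta)\rangle\,d\eta=0$. We may multiply $v$ by any continuous function, so the integrand vanishes. The lemma follows by polarization. ∎

## 4. The topological index

**Admissible pairs.** Let $\mathbb BY$ and $\mathbb SY$ be the bundles of closed unit balls and of unit spheres in $T^*Y$. For $\eta\in T^*Y$ we always write
$$\lambda=(1+|\eta|^2)^{1/2},\qquad\zeta=\eta/\lambda .$$
The map $\eta\mapsto\zeta$ identifies $T^*Y$ with $\mathbb BY\smallsetminus\mathbb SY$, and $K^1(T^*Y)$ with $K^1(\mathbb BY,\mathbb SY)$.

An *admissible pair* of degree $d$ in a Hermitian bundle $F$ over $Y$ is a continuous family $(p_\zeta,L_\zeta)$, $\zeta\in\mathbb BY$, with the following properties.

- Each $p_\zeta$ is a polynomial of degree $d$ with self-adjoint coefficients in $\operatorname{End}F$ and with an invertible leading coefficient.
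- Each $L_\zeta$ is lagrangian with respect to $\Sigma(p_\zeta)$.
- For $\zeta\in\mathbb SY$ the polynomial $p_\zeta$ is regular and $L_\zeta$ is a complement of $\mathcal C(p_\zeta)$.

For such a pair put
$$\tilde p_\eta(\tau)=\lambda^dp_\zeta(\tau/\lambda),\qquad\tilde L_\eta=\{(\lambda^jx_j)_j\mid x\in L_\zeta\}.$$
Let $S_\eta=S_\eta(p,L)$ be the operator $\tilde p_\eta(D)$ with the boundary condition $\tilde L_\eta$. A dilation of $\mathbf R_+$ makes it unitarily equivalent to $\lambda^d(p_\zeta)_{L_\zeta}$. In particular, it is self-adjoint.

By Lemma 3.3, our boundary problem defines an admissible pair $(a,L)$ of degree $m$. By homogeneity, $\tilde a_\eta=a_\eta$ and $\tilde L_\eta=L_\eta$ for this pair.

**4.1. Lemma.** *Let $(p,L)$ be an admissible pair. For all $\eta$ and all $u$ in the domain of $S_\eta$*
$$\sum_{j\leqslant d}\lambda^{d-j}\|D^ju\|\leqslant C\,\|(S_\eta+i)u\|.\tag{4}$$
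*Let $q_\eta$ be a bounded continuous family of self-adjoint endomorphisms of $F$ such that $\tilde p_\eta+iq_\eta^2$ is regular and $S_\eta+iq_\eta^2$ is bijective for all $\eta$. Then*
$$U(S,q)-1\in C_0(T^*Y,\ \mathcal T\otimes\operatorname{End}F),$$
*and the symbol of this family is $U(\tilde p,q)-1$. A homotopy of such data $p,L,q$, with $q$ uniformly bounded, gives a norm-continuous homotopy of $U(S,q)$.*

***Proof.*** By Lemma 2.2, the operators $(p_\zeta)_{L_\zeta}$ have uniformly bounded inverses $L^2\to H^d$ for $\zeta$ near $\mathbb SY$. After the dilation this says that $S_\eta$ is invertible for large $\eta$, and that
$$\sum_{j\leqslant d}\lambda^{d-j}\|D^ju\|\leqslant C\|S_\eta u\|\leqslant C\|(S_\eta+i)u\|.$$
For $\eta$ in a compact set, (4) follows from Lemma 2.2 applied to $\tilde p_\eta+i$.

Lemma 2.2 also shows that $(S_\eta+iq_\eta^2)^{-1}$ is a norm-continuous family in $\mathcal T\otimes\operatorname{End}F$ with the symbol $(\tilde p_\eta+iq_\eta^2)^{-1}$. It tends to $0$ at infinity, because $\|S_\eta^{-1}\|\leqslant C\lambda^{-d}$ and $q$ is bounded. The same argument over $T^*Y\times[0,1]$ proves the last claim. ∎

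The invertibility assumptions about $q_\eta$ hold automatically when $q_\eta$ is positive definite.

**A contraction of the symbol over the boundary.** Over $\mathbb BY$ we choose three continuous families of $\Sigma$-self-adjoint operators in $V$:

- $\rho_0=\rho(a_\zeta)$ is the linearization of $a_\zeta$;
- $\rho_1$ is any such family equal to $J(L,\mathcal C)$ over $\mathbb SY$;
- $\rho_2=J(L,N)$, where $N$ is any lagrangian complement of $L$ over $\mathbb BY$.

The last choice is possible because $L$ is defined over the whole of $\mathbb BY$, that is, because $B$ is normal. Put
$$q_0=\lambda^{(1-m)/2}\pi,\qquad q_1=1,\qquad q_2=0 .$$
Extend $\rho_\theta$ and $q_\theta$ to $\theta\in[0,2]$ linearly on $[0,1]$ and on $[1,2]$. Let $\ell_\theta(\tau)=\Sigma(\tau+\rho_\theta)$. By Lemma 2.1, the pairs $(\ell_\theta,L)$ are admissible pairs of degree one in $V$. Define
$$g_\theta=U\bigl(S(\ell_\theta,L),\,q_\theta\bigr),\qquad u_\theta(\eta,\tau)=U\bigl(\Sigma_\zeta(\tau+\lambda\rho_{\theta,\zeta}),\ q_\theta\bigr).\tag{5}$$

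**4.2. Lemma.** *The families $g_\theta$ are well defined and form a norm-continuous path of unitary elements of $1+C_0(T^*Y,\mathcal T\otimes\operatorname{End}V)$ with the symbols $u_\theta$. Moreover, $g_0=U(S(a,L))\oplus1$ and $g_2=1$. Hence $u_0=U(a)\oplus1$ and $u_2=1$.*

***Proof.*** We check the assumptions of Lemma 4.1. For $0<\theta<2$ the endomorphism $q_\theta$ is positive definite. For $\theta=2$ the polynomial $\ell_2$ is regular and $\mathcal C(\ell_2)=N$ at every point of $\mathbb BY$. So $S(\ell_2,L)$ is bijective by Lemma 2.2, and $g_2=1$.

For $\theta=0$ we apply Lemma 2.3 to $a_\zeta$ with $c=\lambda^{-m/2}$. It gives the required invertibility and the equality
$$U\bigl(\lambda\,(\ell_0)_L,\ q_0\bigr)=U\bigl((\ell_0)_L,\ c\pi\bigr)=U\bigl(\lambda^m(a_\zeta)_L\bigr)\oplus1 .$$
After the dilation this is the formula for $g_0$. ∎

**The symbol class.** Let $X^+=X\cup\,Y\times[-2,0]$, and extend $E$ and $T^*X$ to $X^+$ as products. Define a unitary automorphism $u$ of the pull-back of $E^m$ to $T^*X^+$ by
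$$u=U(a)\oplus1\ \text{ over }X,\qquad u=u_\theta\ \text{ over }Y\times\{-\theta\}.$$
By the ellipticity of $a$ and Lemma 4.2, $u$ is continuous, tends to $1$ at infinity, and is equal to $1$ over $\partial X^+$.

Compressing $[-2,1]$ onto $[0,1]$ identifies $X^+$ with $X$ and, by the product structure, $T^*X^+$ with $T^*X$. So $u$ defines the *symbol class*
$$\sigma(P,B)=[u]\in K^1(T^*X^\circ).$$
By (5), it is given by finite matrices built from the principal symbols. It does not depend on $\rho_1$ and $N$, since these range over affine spaces.

For a bundle $M\to W$ of closed manifolds let $\text{t-ind}\colon K^1(T^*M)\to K^1(W)$ be the topological index of [AS], extended to $K^1$ by suspension. On $K^1(T^*X^\circ)$ it is defined by first extending classes to the double $\widehat X$ of $X$. The *topological index* of $(P,B)$ is $\text{t-ind}\,\sigma(P,B)$.

## 5. Symbols of families of compact operators

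**The algebra of symbols.** Let $\mathcal S$ be the $C^*$-algebra of pairs $\mathbf s=(f,g)$ with
$$f\in C_0(T^*X,\operatorname{End}E),\qquad g\in C_0(T^*Y,\mathcal T\otimes\operatorname{End}E),$$
such that the symbol of $g(\eta)$ is $\tau\mapsto f(\eta+\tau\,dt)$.

For $x\in X$ define an operator $\mathbf s_x$ in $L^2$ of the model space at $x$. If $x\notin Y$, it is the Fourier multiplier $f(x,D_z)$. If $x\in Y$, it is the operator-valued Fourier multiplier $g(x,D_y)$. The map $\mathbf s\mapsto\mathbf s_x$ is a $*$-homomorphism. For any operator $K$ in a model space put $K_h=\Delta_hK\Delta_h^{-1}$.

**Elementary operators.** An operator $K$ in a model space is *elementary* if its kernel has the form
$$k(z-z')+l(y-y',t,t'),$$
where $k$ and $l$ are continuous matrix functions with compact support. In $\mathbf R^n$ the second term is absent.

The Fourier transforms of the functions $k$ are dense among the matrix functions of class $C_0$ on $\mathbf R^n$. The partial Fourier transforms of the functions $l$ are dense among the $C_0$-functions on $\mathbf R^{n-1}$ with values in compact operators. Writing $g$ as $f(\eta,D)_+$ plus a family of compact operators, we see that every $\mathbf s_x$ is a norm limit of elementary operators.

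We use Schur's test in the following form. If a kernel vanishes for $|z-z'|>Ch$ and is bounded by $\delta h^{-n}$, then the operator has the norm $O(\delta)$. It implies that
$$\sup\nolimits_w\|[K_h,\psi]\|\to0\quad\text{as }h\to0\tag{6}$$
for every elementary $K$ and every continuous $\psi$ with compact support in the chart. By density, (6) holds also for $K=\mathbf s_x$.

**Localization.** Consider the $C^*$-algebra of all bounded families $T_{w,h}$ of operators in the spaces $L^2(X_w,E)$, modulo the families with $\sup_w\|T_{w,h}\|\to0$ as $h\to0$. Let $\mathcal Q$ be the commutant of $C(X)$ in this quotient. Let $\mathcal Q_x$ be the quotient of $\mathcal Q$ by the closed ideal generated by the functions vanishing at $x$.

The image of $C(X)$ is central in $\mathcal Q$. So every irreducible representation of $\mathcal Q$ restricts to a character of $C(X)$, and hence factors through some $\mathcal Q_x$. Therefore *an element of $\mathcal Q$ vanishing in every $\mathcal Q_x$ is zero.*

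By (6), the family $\chi\,\mathbf s_{x,h}\,\chi$ defines an element of $\mathcal Q$ for every cut-off $\chi$ at $x$. Its image $\Lambda_x(\mathbf s)\in\mathcal Q_x$ does not depend on $\chi$, and $\Lambda_x\colon\mathcal S\to\mathcal Q_x$ is a $*$-homomorphism.

Let $\mathcal D=\mathcal D(X)$ be the set of pairs $(T,\mathbf s)$ such that

- $T$ is a bounded continuous map $(0,1]\to\mathcal K_W$ whose class belongs to $\mathcal Q$;
- $\mathbf s\in\mathcal S$, and the image of $T$ in $\mathcal Q_x$ is $\Lambda_x(\mathbf s)$ for every $x\in X$.

This is a $C^*$-algebra.

Take any chart, an elementary operator $K$ in its model space, and continuous functions $\psi,\psi'$ with compact support in the chart such that $\psi\psi'=\psi$. The Fourier transform of $K$ is a symbol which is constant in the chart. Let $\mathbf s$ be its product with $\psi$. We call $(\psi K_h\psi',\,\mathbf s)$ an *elementary pair*.

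**5.1. Theorem.** *Elementary pairs belong to $\mathcal D$. The map $(T,\mathbf s)\mapsto\mathbf s$ gives an exact sequence*
$$0\longrightarrow\mathcal J\longrightarrow\mathcal D\longrightarrow\mathcal S\longrightarrow0,\qquad\mathcal J=C_0((0,1],\mathcal K_W),$$
*and $\mathcal D$ is the closed span of $\mathcal J$ and the elementary pairs.*

***Proof.*** The family $T=\psi K_h\psi'$ is bounded. Its kernels are continuous and compactly supported, so it consists of compact operators and is norm-continuous. By (6), its class belongs to $\mathcal Q$.

If $x\notin\operatorname{supp}\psi$, then both $T$ and $\Lambda_x(\mathbf s)$ vanish in $\mathcal Q_x$. Let $x\in\operatorname{supp}\psi$. In $\mathcal Q_x$ the functions $\psi,\psi'$ may be replaced by their values at $x$. In the chart fixed at $x$ the kernel of $K_h$ is
$$h^{-n}\,j(z)\Bigl[k\Bigl(\frac{\Phi z-\Phi z'}h\Bigr)+l\Bigl(\frac{\Phi y-\Phi y'}h,\frac th,\frac{t'}h\Bigr)\Bigr]j(z')^* .$$
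Here $\Phi$ is the change of coordinates, and $j$ is the change of frame multiplied by the square root of the Jacobian. Both depend continuously on $w$. If $x\notin Y$, the term with $l$ vanishes near $x$ for small $h$. If $x\in Y$, then $\Phi$ acts only on the variables $y$.

The kernel of $\mathbf s_{x,h}$ is $\psi(x)$ times the same expression with $j$ replaced by $j(x)$ and $\Phi$ by its differential at $x$, and without the term with $l$ if $x\notin Y$. Near $x$ both expressions vanish for $|z-z'|>Ch$. Since $k$ and $l$ are uniformly continuous, for any $\delta>0$ the two expressions differ by at most $\delta h^{-n}$ in a sufficiently small neighborhood of $x$, for all small $h$. By Schur's test the image of $T$ in $\mathcal Q_x$ is $\Lambda_x(\mathbf s)$. So $(T,\mathbf s)\in\mathcal D$.

A partition of unity and the density statements above show that the symbols of elementary pairs span a dense subspace of $\mathcal S$. A homomorphism of $C^*$-algebras has closed image, so $\mathcal D\to\mathcal S$ is surjective. If $(T,0)\in\mathcal D$, then $T$ vanishes in every $\mathcal Q_x$, and hence $T\in\mathcal J$. The last claim follows because $\mathcal D/\mathcal J\to\mathcal S$ is isometric. ∎

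In particular, $\mathcal D$ does not depend on the charts fixed in Section 3.

**The index map.** The algebra $\mathcal J$ is contractible, so $K_*(\mathcal D)\to K_*(\mathcal S)$ is an isomorphism. Composing its inverse with the evaluation at $h=1$, we get a homomorphism
$$\operatorname{Ind}\colon K_1(\mathcal S)\longrightarrow K_1(\mathcal K_W)=K^1(W).$$
It is compatible with the inclusion of $E$ as a summand into a bigger bundle.

**Closed manifolds.** The same construction applies to a bundle $M\to W$ of closed manifolds. Then $K_*(\mathcal S)=K^*(T^*M)$, and by Theorem 5.1 the algebra $\mathcal D(M)$ is the $C^*$-algebra of the fiberwise tangent groupoid with coefficients in $E$. We use the following known form of the index theorem for families.

**5.2. Theorem.** *For a bundle $M\to W$ of closed manifolds the map $\operatorname{Ind}\colon K^1(T^*M)\to K^1(W)$ is equal to* t-ind.

On $K^0$ the map defined by the tangent groupoid is the analytical index of families; see [C], Section II.5, and [LMN] for continuous families. The analytical index is equal to t-ind by [AS]. The statement for $K^1$ follows by replacing $W$ with $W\times S^1$.

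**Two ideals.** The pairs $(f,0)$ form an ideal $C_0(T^*X^\circ,\operatorname{End}E)$ of $\mathcal S$. The pairs $(0,g)$ form an ideal $C_0(T^*Y,\mathcal K\otimes\operatorname{End}E)$. The inclusions of these ideals induce maps
$$\iota_X\colon K^1(T^*X^\circ)\to K_1(\mathcal S),\qquad\iota_Y\colon K^1(T^*Y)\to K_1(\mathcal S).$$

**5.3. Lemma.** *Each of the compositions $\operatorname{Ind}\circ\,\iota_X$ and $\operatorname{Ind}\circ\,\iota_Y$ is equal to* t-ind.

***Proof.*** The preimage of the first ideal in $\mathcal D(X)$ is the closed span of $\mathcal J$ and the elementary pairs in interior charts. Extension by zero maps it into $\mathcal D(\widehat X)$. At $h=1$ this homomorphism induces the identity of $K^1(W)$. So the first claim follows from Theorem 5.2 for $\widehat X$.

Choose a real function $e\in C_c(0,1)$ with $\|e\|=1$, and let $\Pi_e\in\mathcal K$ be the projection onto it. The formula $(e_hv)(y,t)=h^{-1/2}e(t/h)\,v(y)$ defines isometries $e_h\colon L^2(Y_w,E)\to L^2(X_w,E)$. Consider the homomorphism
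$$(T,\,f)\longmapsto\bigl(e_hTe_h^*,\ (0,\Pi_e\otimes f)\bigr),\qquad(T,f)\in\mathcal D(Y).$$
It takes the ideal $\mathcal J$ of $Y$ to that of $X$. It takes an elementary pair with the kernel $k(y-y')$ to a pair which for small $h$ agrees with an elementary pair with the kernel $k(y-y')e(t)e(t')$. So it maps $\mathcal D(Y)$ into $\mathcal D(X)$. On symbols it induces $\iota_Y$, and at $h=1$ it induces the identity of $K^1(W)$. The second claim follows from Theorem 5.2 for $Y$. ∎

## 6. The index theorem

**The symbol of the resolvent.** By Lemma 4.1, the pair
$$\mathbf r=\bigl((a+i)^{-1},\ (S(a,L)+i)^{-1}\bigr)$$
belongs to $\mathcal S$. Put $\mathbf u=1-2i\,\mathbf r=\bigl(U(a),\,U(S(a,L))\bigr)$. Let $R$ be the family of resolvents $R_{w,h}$ from Lemma 3.1.

**6.1. Theorem.** *The pair $(R,\mathbf r)$ belongs to $\mathcal D$, and* $\text{a-ind}\,(P,B)=\operatorname{Ind}[\mathbf u]$.

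***Proof.*** By Lemma 3.1, $R$ is a bounded continuous map $(0,1]\to\mathcal K_W$, and $\|Rf\|_{m,h}\leqslant C\|f\|$.

Let $\psi$ be a smooth function on $X$ and let $v=\psi Rf-R\psi f$. Then
$$(h^mP+i)v=[h^mP,\psi]Rf,\qquad B_hv=[B_h,\psi]Rf .$$
Commutators with $\psi$ lower the order by one. So the norms of both right hand sides are $O(h)\|Rf\|_{m,h}$, and (3) gives $\|[\psi,R]\|=O(h)$. Smooth functions are dense in $C(X)$, and therefore the class of $R$ belongs to $\mathcal Q$.

Let $x\in X$ and $\delta>0$, and take $\chi$ from Lemma 3.2. For $f\in L^2(X_w,E)$ put $v_0=\mathbf r_{x,h}\,\chi f$. In the model space
$$(a_x(hD_z)+i)v_0=\chi f,\qquad b_x(hD_z)v_0=0,\qquad\|v_0\|_{m,h}\leqslant C\|f\|.$$
The estimate follows by dilation and Plancherel's theorem, from (4) if $x\in Y$ and from ellipticity if $x\notin Y$. For $v=\chi v_0-R\chi^2f$ we get
$$(h^mP+i)v=h^mP\chi v_0-\chi\,a_x(hD_z)v_0,\qquad B_hv=B_h\chi v_0-\chi\,b_x(hD_z)v_0 .$$
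Lemma 3.2 and (3) now give $\|\chi\,\mathbf r_{x,h}\,\chi-R\chi^2\|\leqslant C\delta$ for all $w$ and all small $h$, with $C$ independent of $\delta$. In $\mathcal Q_x$ we have $R\chi^2=R$. Since $\delta$ is arbitrary, the image of $R$ in $\mathcal Q_x$ is $\Lambda_x(\mathbf r)$. So $(R,\mathbf r)\in\mathcal D$.

Consequently $(U(h^mA),\mathbf u)$ is a unitary element of $1+\mathcal D$. Its symbol is $\mathbf u$ and its value at $h=1$ is $U(A)$. This proves the second claim. ∎

**6.2. Theorem.** *For every family $(P,B)$ of self-adjoint elliptic boundary problems over a compact Hausdorff space $W$, of any order $m\geqslant1$ and in any dimension,*
$$\text{a-ind}\,(P,B)=\text{t-ind}\ \sigma(P,B)\quad\text{in }K^1(W).$$

***Proof.*** We work with the algebra $\mathcal S$ of the bundle $E^m$. For $\theta\in[0,2]$ restrict the automorphism $u$ of Section 4 to $X\cup\,Y\times[-\theta,0]$, and compress $[-\theta,1]$ linearly onto $[0,1]$. We get an automorphism $u^\theta$ over $T^*X$ whose restriction to the boundary is $u_\theta$.

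By Lemma 4.2, the pairs $(u^\theta,g_\theta)$ form a norm-continuous path of unitary elements of $1+\mathcal S$. The path starts at $\mathbf u\oplus1$. At $\theta=2$ its second component is $1$ and its first component represents $\sigma(P,B)$. Hence
$$[\mathbf u]=\iota_X\,\sigma(P,B).$$
It remains to apply Theorem 6.1 and Lemma 5.3. ∎

**A parity phenomenon.** For operators of order one on surfaces, Prokhorova's formula [P1] involves only data over the boundary. Modulo torsion, this holds whenever $m+n$ is odd.

**6.3. Corollary.** *If $m+n$ is odd, then the image of the analytical index in $K^1(W)\otimes\mathbf Q$ is determined by $L$ and the restriction of $a$ to $T^*X|Y$. In particular, these data determine the spectral flow.*

***Proof.*** Let $\alpha$ be the map $\xi\mapsto-\xi$ of $T^*X^+$, and let $\nu=(-1)^m$. Since $U(-a)=U(a)^{-1}$, we have $\alpha^*u=u^{\nu}$ over $X$. So $v=u\,(\alpha^*u)^{-\nu}$ is equal to $1$ over $X$. It defines a class in $K^1\bigl(T^*(Y\times(-2,0))\bigr)$ which depends only on the stated data, and so does its topological index.

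By the Chern character and the Thom isomorphism, $\alpha^*$ acts on $K^1(T^*X^\circ)\otimes\mathbf Q$ as $(-1)^n$. Hence $[v]=(1-(-1)^{m+n})[u]=2[u]$ rationally. Now apply Theorem 6.2. ∎

## 7. Comparing two boundary conditions

**Pairs of lagrangian subbundles.** A unitary automorphism of a bundle over $\mathbb BY$ which has no eigenvalue $-1$ over $\mathbb SY$ defines a class in $K^1(\mathbb BY,\mathbb SY)=K^1(T^*Y)$. Indeed, the logarithm contracts it canonically over $\mathbb SY$.

Let $L,N$ be lagrangian subbundles of $(V,\Sigma)$ over $\mathbb BY$ which are complementary over $\mathbb SY$. Choose a continuous splitting and put
$$\mu(L,N)=[-\varphi_L\varphi_N^{-1}]\in K^1(T^*Y).$$
This is the Maslov class of the pair. It does not depend on the splitting, is homotopy invariant, and vanishes if $L$ and $N$ are complementary everywhere.

For a self-adjoint endomorphism $\beta$ over $\mathbb BY$ which is invertible over $\mathbb SY$, put $[\beta]=[U(\beta)]$. This class depends only on the restriction of $\beta$ to $\mathbb SY$. By [APS], $\text{t-ind}\,[\beta]$ is the index of any family of self-adjoint elliptic operators on $Y$ with this principal symbol.

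Let us say that a decomposition $V=F\oplus F$ is *standard* if
$$i\langle\Sigma x,y\rangle=\langle x_1,y_0\rangle-\langle x_0,y_1\rangle .$$
In this case the graphs of self-adjoint endomorphisms of $F$ are lagrangian.

**7.1. Lemma.** *If $L$ and $N$ are the graphs of $\beta$ and $M$ in a standard decomposition, then $\mu(L,N)=[\beta-M]$.*

***Proof.*** Use the splitting $V_\pm=\{(x,\pm ix)\}$. The components of $(x,\beta x)$ are $(1-i\beta)x/2$ and $(1+i\beta)x/2$, so $\varphi_L=-U(\beta)$. The homotopy $(\beta-\theta M,\ M-\theta M)$, $0\leqslant\theta\leqslant1$, reduces the lemma to the case $M=0$. Then $\varphi_N=1$ and $-\varphi_L\varphi_N^{-1}=U(\beta)$. ∎

**Elliptic lagrangian subbundles.** Call a continuous lagrangian subbundle $L'$ over $\mathbb BY$ *elliptic* if it is complementary to $\mathcal C$ over $\mathbb SY$. It need not come from a boundary operator.

For a continuous self-adjoint endomorphism $\varepsilon$ of $E$ put
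$$p^\varepsilon_\zeta=a_\zeta+(1-|\zeta|^2)^{m/2}\,\varepsilon .$$
The pair $(p^\varepsilon,L')$ is admissible. Since $1-|\zeta|^2=\lambda^{-2}$, we have $\tilde p^{\,\varepsilon}_\eta=a_\eta+\varepsilon$. By Lemma 4.1,
$$\mathbf u(\varepsilon,L')=\bigl(U(a+\varepsilon),\ U(S(p^\varepsilon,L'))\bigr)$$
is a unitary element of $1+\mathcal S$. By the same lemma, the class
$$I(L')=\operatorname{Ind}\,[\mathbf u(\varepsilon,L')]\in K^1(W)$$
does not depend on $\varepsilon$ and is invariant under homotopies of elliptic subbundles $L'$. Theorem 6.1 says that $\text{a-ind}\,(P,B)=I(L)$.

**7.2. Lemma.** *Let $N$ be a lagrangian subbundle over $\mathbb BY$ equal to $\mathcal C$ over $\mathbb SY$, and let $L'$ be a lagrangian complement of $N$ over $\mathbb BY$. Then*
$$I(L)-I(L')=\text{t-ind}\ \mu(L,N).$$

***Proof.*** The subbundle $L$ is a complement of $N$ over a closed neighborhood of $\mathbb SY$. Deforming $L'$ among the complements of $N$, we may assume that $L'=L$ over this neighborhood.

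Then $\mathbf u(0,L)\,\mathbf u(0,L')^{-1}=(1,g)$, where $g=1$ outside a compact subset of $T^*Y$. The spaces $Z_\pm$ of the polynomials $a_\eta$ are the kernels of norm-continuous families of surjective operators, so they form vector bundles over $T^*Y$. The map $x\mapsto(\lambda^jx_j)_j$ pulls the form of $\Sigma_\eta$ back to $\lambda^{m-1}$ times the form of $\Sigma_\zeta$.

So Lemma 2.4 shows that $g$ is the identity on $Z_-^\perp$, and that on $Z_-$ it is isomorphic to $\varphi_L\varphi_{L'}^{-1}$ for a continuous splitting over $\mathbb BY\smallsetminus\mathbb SY$. The class of this compactly supported automorphism does not depend on the splitting. Therefore
$$[\mathbf u(0,L)]-[\mathbf u(0,L')]=\iota_Y\,[\varphi_L\varphi_{L'}^{-1}].$$

In the product $-\varphi_L\varphi_N^{-1}=(\varphi_L\varphi_{L'}^{-1})(-\varphi_{L'}\varphi_N^{-1})$ the first factor is $1$ over $\mathbb SY$. The second factor has no eigenvalue $-1$ anywhere, so the logarithm contracts it. Hence $[\varphi_L\varphi_{L'}^{-1}]=\mu(L,N)$, and Lemma 5.3 completes the proof. ∎

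**7.3. Theorem.** *Let $(P,B)$ and $(P,B')$ be families of self-adjoint elliptic boundary problems, with the lagrangian subbundles $L$ and $L'$. Extend $\mathcal C$ from $\mathbb SY$ to a lagrangian complement $N$ of $L'$ over $\mathbb BY$. Then*
$$\text{a-ind}\,(P,B)-\text{a-ind}\,(P,B')=\text{t-ind}\ \mu(L,N).$$

***Proof.*** The extension exists and is unique up to homotopy by Section 2. Apply Theorem 6.1 and Lemma 7.2. ∎

## 8. Operators with a mass term

**Mass terms.** A *mass term* for $P$ is a continuous self-adjoint endomorphism $\varepsilon$ of $E$ such that $a(\xi)+\varepsilon$ is invertible for all $\xi\in T^*X$, including $\xi=0$. If $a$ is positive definite for $\xi\neq0$, then $1$ is a mass term. If $a$ anticommutes with a self-adjoint involution $\varepsilon$, then $(a+\varepsilon)^2=a^2+1$, and $\varepsilon$ is a mass term.

By homogeneity, $a+c\,\varepsilon$ is then invertible for every $c>0$. So the polynomials $p^\varepsilon_\zeta$ are regular for all $\zeta\in\mathbb BY$. The subspaces
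$$N^\varepsilon_\zeta=\mathcal C(p^\varepsilon_\zeta)$$
form a lagrangian subbundle over $\mathbb BY$ which is equal to $\mathcal C$ over $\mathbb SY$.

**8.1. Theorem.** *If $P$ has a mass term $\varepsilon$, then*
$$\text{a-ind}\,(P,B)=\text{t-ind}\ \mu(L,N^\varepsilon).$$

***Proof.*** Let $L'$ be a lagrangian complement of $N^\varepsilon$ over $\mathbb BY$. By Lemma 2.2, all operators $S_\eta(p^\varepsilon,L')$ are invertible, as are all matrices $a(\xi)+\varepsilon$. So both components of $\mathbf u(\varepsilon,L')+1$ are invertible at every point, and they tend to $2$ at infinity. Hence $-1$ is not in the spectrum of $\mathbf u(\varepsilon,L')$, and $I(L')=0$. Now apply Lemma 7.2. ∎

In view of Lemma 7.1, this is a finite-dimensional counterpart of the formula with $\mathcal B_w-M_w$ from [I2].

**Odd operators.** Let $E=E_0\oplus E_1$ be an orthogonal decomposition, and suppose that $a$ anticommutes with $\varepsilon=1\oplus-1$. The order $m$ is still arbitrary. Then $V=V_0\oplus V_1$, where $V_k=(E_k|Y)^m$, and
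$$i\,\Sigma=\begin{pmatrix}0&\kappa\\-\kappa^*&0\end{pmatrix}$$
for an isomorphism $\kappa\colon V_1\to V_0$ over $\mathbb BY$. The map $1\oplus\kappa$ gives a standard decomposition $V=V_0\oplus V_0$, which we use from now on.

Over $\mathbb SY$ let $\Pi$ be the orthogonal projection of $V_0$ onto $\mathcal C\cap V_0$. Since $\mathcal C$ is lagrangian and invariant under $\varepsilon$, it is equal to $\operatorname{Im}\Pi\oplus\operatorname{Ker}\Pi$. So the graph of a self-adjoint endomorphism $\beta$ of $V_0$ is complementary to $\mathcal C$ if and only if $\Pi\beta\Pi$ is invertible on $\operatorname{Im}\Pi$.

**8.2. Theorem.** *Suppose that $a$ is odd and that $L$ is the graph of a self-adjoint endomorphism $\beta$ of $V_0$ over $\mathbb BY$. Then*
$$\text{a-ind}\,(P,B)=\text{t-ind}\ [\,\Pi\beta\Pi+1-\Pi\,].$$

***Proof.*** Let $(x_0,x_1)\in N^\varepsilon_\zeta$ be the Cauchy data of a solution $u\in H^m$ of $(a_\zeta(D)+c\,\varepsilon)u=0$, where $c=(1-|\zeta|^2)^{m/2}$. The Cauchy data of $\varepsilon u$ are $(x_0,-x_1)$, and $\langle x_1,x_0\rangle$ is real because $N^\varepsilon_\zeta$ is lagrangian. So the identity (1) for $u$ and $\varepsilon u$ gives
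$$\langle x_1,x_0\rangle=-c\,\|u\|^2\leqslant0 .$$
It follows that the map $(x_0,x_1)\mapsto x_0-x_1$ is injective on $N^\varepsilon$, and hence maps it isomorphically onto $V_0$. Therefore
$$N^\varepsilon=N(Q)=\{(Qx,\ Qx-x)\mid x\in V_0\}$$
for a unique endomorphism $Q$ over $\mathbb BY$. Since $N^\varepsilon$ is lagrangian, $Q$ is self-adjoint. The above inequality means that $0\leqslant Q\leqslant1$. Over $\mathbb SY$ we have $Q=\Pi$.

We now deform the pair $(L,N^\varepsilon)$, keeping it complementary over $\mathbb SY$. First deform $\beta$ linearly to $Q\beta Q$. This does not change $\Pi\beta\Pi$ over $\mathbb SY$.

Next replace $N(Q)$ by $N(Q+\theta(1-Q)/2)$, $0\leqslant\theta\leqslant1$. Over $\mathbb SY$ both subspaces split according to $V_0=\operatorname{Im}\Pi\oplus\operatorname{Ker}\Pi$. On the first summand they are the graphs of $\Pi\beta\Pi$ and of $0$. On the second they are the graph of $0$ and $N(\theta/2)$. In both cases they are complementary.

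At $\theta=1$ the second subspace is the graph of $M=(Q-1)(Q+1)^{-1}$. By Lemma 7.1, $\mu(L,N^\varepsilon)=[Q\beta Q-M]$. Over $\mathbb SY$ this endomorphism is $\Pi\beta\Pi+1-\Pi$. Theorem 8.1 completes the proof. ∎

**Dirac-like boundary problems.** Consider the situation of [I2], Section 7. There $m=1$, $E|Y=F\oplus F$,
$$a_\eta(\tau)=\begin{pmatrix}0&\tau+\boldsymbol\tau_\eta^*\\ \tau+\boldsymbol\tau_\eta&0\end{pmatrix},$$
and the boundary condition is $u_1=fu_0$ for a skew-adjoint bundle map $f$. In our notation $\kappa=i$, $\beta=if$, and $\Pi$ is the orthogonal projection onto $\mathcal L_-(\boldsymbol\tau_\eta)$. Theorem 8.2 gives
$$\text{a-ind}\,(P,B)=\text{t-ind}\ [\,\Pi\,(if)\,\Pi+1-\Pi\,]\tag{7}$$
for every family of self-adjoint elliptic problems of this form.

Suppose in addition, as in Theorem 7.3 of [I2], that $\boldsymbol\tau_\eta$ is skew-adjoint and commutes with the invertible map $f$. Then $\Pi$ is the positive spectral projection of $i\boldsymbol\tau_\eta$, and the symbol in (7) preserves the decomposition $F=\mathcal L_+(f)\oplus\mathcal L_-(f)$. On $\mathcal L_-(f)$ it is positive definite and contributes nothing. On $\mathcal L_+(f)$ it is negative on $\operatorname{Im}\Pi$ and positive on $\operatorname{Ker}\Pi$. So there it is linearly homotopic to the restriction $-i\boldsymbol\tau^+$ of $-i\boldsymbol\tau$. Hence the index is that of the family $-i\boldsymbol\tau^+$, which is Ivanov's formula.

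## 9. Two examples

**The Laplace operator.** Let $P=\nabla^*\nabla$, where the metric and the unitary connection are products on the collar. Impose the condition $\partial_tu=\Theta u$ on $Y$, where $\Theta$ is a family of formally self-adjoint differential operators of order one on $Y$ with the symbol $\vartheta$. This condition is normal. It is a Shapiro–Lopatinskii condition if and only if $\vartheta+1$ is invertible over $\mathbb SY$. In this case the problem is self-adjoint by Green's formula and elliptic regularity.

The coordinates $(u(0),u'(0))$ give a standard decomposition of $V$, in which $L$ is the graph of $\vartheta$. For the mass term $\varepsilon=1$ we have $p^\varepsilon_\zeta(\tau)=\tau^2+1$, so $N^\varepsilon$ is the graph of $-1$. Theorem 8.1 and Lemma 7.1 give
$$\text{a-ind}\,(P,B)=\text{t-ind}\ [\vartheta+1].$$
If $\Theta$ is $c$ times a family of Dirac operators, then the index is $0$ for $0\leqslant c<1$ and is the index of the Dirac family for $c>1$.

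**Normality cannot be omitted.** Ivanov [I1], Section 13, showed that the index of pseudo-differential boundary problems is not determined by the principal symbols. The same happens for differential boundary conditions which are not normal.

Let the fiber be the cylinder $(\mathbf R/2\pi\mathbf Z)\times[0,1]$, let $P=-\partial_y^2-\partial_t^2$, and let $w\in\mathbf R/2\pi\mathbf Z$. Let $A_w$ be the restriction of $P$ to the functions $u\in H^2$ such that
$$(-2\,\partial_y^2+\cos w)\,u+\sin w\ \partial_tu=0\ \text{ at }t=0,\qquad u=0\ \text{ at }t=1 .$$
The first boundary operator has order two. Its principal part $-2\partial_y^2u$ does not depend on $w$ and satisfies the Shapiro–Lopatinskii condition.

The problem splits into Fourier modes $e^{iky}$, and on each of them it is a self-adjoint Sturm–Liouville problem. For $k\neq0$ a function in its kernel must be a multiple of $\sinh|k|(1-t)$. A non-zero kernel would therefore imply that
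$$2k^2\tanh|k|=|k|\sin w-\tanh|k|\cos w .$$
This is impossible, because the left side exceeds $3k^2/2$ and the right side is at most $\sqrt2\,|k|$.

On the orthogonal complement of the mode $k=0$ the first boundary condition can be written as
$$u+\sin w\,(-2\partial_y^2+\cos w)^{-1}\partial_tu=0 .$$
The resulting operator $H^2\to L^2\oplus H^{3/2}\oplus H^{3/2}$ is an injective compact perturbation of the Dirichlet isomorphism. So it is an isomorphism, and it is norm-continuous in $w$. Hence this part of $A_w$ is self-adjoint and has a compact inverse which is continuous in $w$. It contributes nothing to the index.

The mode $k=0$ is the operator $-d^2/dt^2$ with the conditions $\cos w\ u(0)+\sin w\ u'(0)=0$ and $u(1)=0$. This is Rellich's loop traversed twice, and that loop has the spectral flow $\pm1$; see [I2], Section 9. So the family $A_w$ has the spectral flow $\pm2$. The constant family $A_0$ has the same principal symbols and the spectral flow $0$.
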